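\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\O{{\mathcal O}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dens}{dens}

\title{On Highly Reducible Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a rational function of degree $n$ over $\Q$. We show that, for all but finitely many $a\in\Q$, the numerator of $f(x)-a$ has at most $n^{O(1/\log\log n)}$ irreducible factors. The implied constant is absolute, and the order of the exponent is optimal. Over any number field the bound is $O(\log n)$, and the degrees of the factors grow geometrically, unless $f$ has a compositional factor of large degree whose Galois closure has genus at most one. We prove the same for the factors of $f(x)-h(y)$, uniformly in the rational function $h$, and we extend these results to covers of arbitrary genus. The proofs do not use the classification of finite simple groups.
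\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $f\colon X\to\P^1$ be a degree $n$ cover of curves over a number field $K$. By Hilbert's irreducibility theorem, the fiber $f^{-1}(a)$ consists of a single closed point for most $a\in K$. When $f$ is a rational function and $a\ne f(\infty)$, the closed points of the fiber correspond to the irreducible factors of the numerator of $f(x)-a$. There are usually infinitely many reducible fibers, but Faltings' theorem \cite{fal} provides a geometric explanation for all but finitely many of them: they lie over the values of covers $h\colon Z\to\P^1$ such that $Z$ has genus at most one and $X\times_{\P^1}Z$ is reducible.

Two classical problems arise in this way. The problem of Davenport, Lewis and Schinzel \cite{dls} asks when $f(x)-h(y)$ is reducible, and the Hilbert--Siegel problem asks for the reducible integral fibers up to a finite set. For polynomials, the first was solved by Behajaina, K\"onig and Neftin \cite{bkn}, and the solution of the second over $\Q$ was completed by K\"onig \cite{kon}. Earlier results are due to Fried \cite{fri}, M\"uller \cite{mul}, and K\"onig and Neftin \cite{kn}, among others. Indecomposable rational functions of large degree were treated by Monderer \cite{mon}, using the classification of their monodromy groups \cite{nz}. For general rational maps, both problems are listed as open in \cite[\S1.2]{bkn}.

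To decide whether a fiber is reducible, it is enough to find the first step in a decomposition of $f$ at which it breaks. To determine how far it breaks, one must also control the later steps, where the curves involved have large genus. A decomposition can have $\log_2n$ steps, so even a bounded loss at each step accumulates to a power of $n$. We consider this quantitative form of the two problems, for arbitrary rational functions.

\begin{quest}\label{q:main}
Let $f$ be a rational function of degree $n$. How many irreducible factors can $f(x)-a$ have for infinitely many $a\in K$, and how small can their degrees be? What is the answer for $f(x)-h(y)$, where $h$ is any nonconstant rational function?
\end{quest}

Ehrenfeucht's argument \cite{ehr} bounds the number of factors of $f(x)-h(y)$ by $\gcd(\deg f,\deg h)$, and for polynomials the factors of degree at most two were classified by Bilu \cite{bil}. We know of no bound in the literature for the number of factors of $f(x)-a$ that applies to all $f\in\Q(x)$ and is sublinear in $n$.

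Our first result determines the order of growth over $\Q$. We write $g_X$ for the genus of $X$ and $\tau(n)$ for the number of divisors of $n$.

\begin{thm}\label{thm:Q}
There is an absolute constant $C$ with the following property. If $f\colon X\to\P^1$ is a cover of degree $n$ over $\Q$, then for all but finitely many $a\in\Q$ the fiber $f^{-1}(a)$ has at most
\[
C\bigl(g_X+\tau(n)^6\bigr)\log(2n)
\]
closed points.
\end{thm}

Thus, for $f\in\Q(x)$, all but finitely many rational fibers have at most $n^{O(1/\log\log n)}$ irreducible factors, and one of these has degree $n^{1-o(1)}$. Since $x^n-b^n$ has $\tau(n)$ factors, the order of the exponent cannot be improved.

The power map belongs to a small class of covers which accounts for all such examples.

\begin{defn}
A cover is \emph{elementary} if its Galois closure over $\overline K$ has genus at most one. A \emph{factor} of a cover $f$ is a cover $f_0$ such that $f=f_1\circ f_0\circ f_2$, with all three covers defined over $K$. We write $\el(f)\ge1$ for the largest degree of an elementary factor of $f$.
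\end{defn}

Power maps, Chebyshev polynomials, Latt\`es maps and isogenies are elementary; see \cite{pak} for a description of the elementary rational functions.

\begin{thm}\label{thm:K}
Let $f\colon X\to\P^1$ be a cover of degree $n$ over a number field $K$, and let
\[
B=2\el(f)+10^5\max\{1,g_X\}.
\]
Then the following hold for all but finitely many $a\in K$:
\begin{enumerate}
\item[{\rm(a)}] for every $D\ge1$, the closed points of $f^{-1}(a)$ of degree at most $D$ have total degree at most $BD$;
\item[{\rm(b)}] the fiber has at most $2B\log_2(2n)$ closed points, and one of them has degree at least $n/B$.
\end{enumerate}
If $f$ is a polynomial, one may replace $\el(f)$ by $60[K:\Q]\tau(n)$.
\end{thm}

The logarithm is needed even when $\el(f)\le4$. Both theorems are deduced from the following geometric statement, which also identifies the elementary factor responsible for the splitting.

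\begin{thm}\label{thm:geom}
Let $f\colon X\to Y$ and $h\colon Z\to Y$ be covers of curves over a field of characteristic zero, with $g_Z\le1$, and let $D\ge1$. Let $N$ be the sum of the degrees over $Z$ of those irreducible components of $X\times_YZ$ whose degree over $Z$ is at most $D$. Then $f$ and $h$ factor as
\[
X\longrightarrow X_0\xrightarrow{\ f_0\ }Y_0\xrightarrow{\ f_1\ } Y,
\qquad Z\longrightarrow Y_0\xrightarrow{\ f_1\ } Y,
\]
where $f_0$ is elementary and
\[
N\le\bigl(2r_0+10^5\max\{1,g_X\}\bigr)D.
\]
Here $r_0\le\deg f_0$ is the number of irreducible components of $X_0\times_{Y_0}Z$.
\end{thm}

In particular, for nonconstant $f,h\in\C(x)$ with $\deg f=n$, the numerator of $f(x)-h(y)$ has $O(\el(f)\log(2n))$ irreducible factors, and one of them has degree $\gg n/\el(f)$ in $x$. The constants are absolute.

These results have two limitations. They bound the extent of reducibility, but do not list the reducible pairs $(f,h)$. Also, over number fields other than $\Q$, we obtain the bound $n^{o(1)}$ for all polynomials but not for all rational functions. What is missing there is a uniform estimate for torsion points of elliptic curves, namely the analogue of Lemma \ref{lem:torsion}.

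The proof of Theorem \ref{thm:geom} regards the components of small degree as the edges of a bipartite graph. After changing the base curve, this graph satisfies an isoperimetric inequality. If there are many components, the inequality forces the ramification of $f$ to be close to that of a Euclidean orbifold. The main point is then to pass from this approximate statement to an exact factorization. We do so by applying Scott's inequality \cite{sco} to $\rho\otimes\overline\rho$, for suitable representations $\rho$ of the monodromy group. The comparison with the ramification of a Galois cover also plays a role in \cite{nz}, and the use of $\rho\otimes\overline\rho$ is familiar from the index of rigidity \cite{kat}.

The paper is organized as follows. Section \ref{sec:ram} contains the ramification estimates, and Section \ref{sec:iso} the isoperimetric inequality. We prove Theorem \ref{thm:geom} in Section \ref{sec:geom}, and deduce Theorems \ref{thm:Q} and \ref{thm:K} in Section \ref{sec:arith}. The examples in Section \ref{sec:ex} show to what extent the results are optimal.

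\section{Ramification estimates}\label{sec:ram}

The main result of this section is Proposition \ref{prop:key}. It compares the ramification of a cover of genus at most one with that of any one constituent of its permutation representation.

\medskip
\noindent{\bf Notation.} The following is in force through Section \ref{sec:geom}.
\begin{itemize}
\item $K$ is a field of characteristic zero. Curves are smooth, projective and geometrically irreducible, and a cover is a finite morphism of curves.
\item $f\colon X\to Y$ and $h\colon Z\to Y$ are covers over $K$, with $\deg f=n$ and $g_Z\le1$. We set $c=2-2g_Y\in\{0,2\}$ and $\gamma=\max\{1,g_X\}$.
\item $\mathcal L$ is a finite Galois extension of $K(Y)$ containing $K(X)$ and $K(Z)$. Its Galois group is $A$, and $G$ is the normal subgroup fixing the constant field of $\mathcal L$. Thus $G$ is the group of a Galois cover $W\to Y_{\overline K}$.
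\item $\Omega$ and $\Omega'$ are the sets of $K(Y)$-embeddings of $K(X)$ and $K(Z)$ in $\mathcal L$. The group $G$ is transitive on both. The proportions of points of $\Omega$ and $\Omega'$ fixed by $\sigma\in G$ are $\phi_X(\sigma)$ and $\phi_Z(\sigma)$.
\item For $y\in Y(\overline K)$, the element $\sigma_y\in G$ generates an inertia group over $y$. We write $\E_s$ for the average over $s\in\Z/q\Z$, where $q=12|G|$.
\end{itemize}

\subsection{Positive class functions}

For an irreducible unitary representation $\rho$ of $G$, let $\chi_\rho$ be its character divided by $\dim\rho$. We call a class function \emph{positive} if it is a convex combination $\psi=\sum_\rho w_\rho\chi_\rho$, and we write $w_1$ for the weight of the trivial representation. If $v$ is a vector in a unitary representation, with isotypic components $v_\rho$, then Schur's lemma gives
\begin{equation}\label{eq:schur}
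\frac1{|G|}\sum_{\alpha\in G}\langle\alpha^{-1}\sigma\alpha v,v\rangle=\sum_\rho\|v_\rho\|^2\chi_\rho(\sigma).
\end{equation}
For a class function $\psi$ with $\psi(1)=1$, define
\[
R(\psi)=\sum_{y\in Y(\overline K)}\E_s\bigl(1-\psi(\sigma_y^s)\bigr).
\]
Only the branch points of $W$ contribute to this sum.

\begin{fact}[Scott \cite{sco}]\label{fact:scott}
If $\sigma_1,\dots,\sigma_r$ generate $G$ and have product $1$, and $\rho$ is irreducible and nontrivial, then
$\sum_i\codim\rho^{\sigma_i}\ge2\dim\rho$.
Here $\rho^\sigma$ denotes the subspace fixed by $\sigma$.
\end{fact}

\begin{lem}\label{lem:R}
We have $R(\phi_X)=c+(2g_X-2)/n$ and $R(\phi_Z)\le c$. Every positive class function $\psi$ satisfies $R(\psi)\ge c-2w_1$.
\end{lem}

\begin{proof}
By Burnside's lemma, $n\,\E_s\phi_X(\sigma_y^s)$ is the number of cycles of $\sigma_y$ on $\Omega$. The first two statements are therefore the Riemann--Hurwitz formulas for $f$ and $h$. For the last, note that
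\[
R(\chi_\rho)=\frac1{\dim\rho}\sum_y\codim\rho^{\sigma_y}\ge0.
\]
This suffices if $c=0$. If $c=2$, the inertia generators can be chosen to generate $G$ and to have product $1$ in some order, and the choice does not affect $R$. Fact \ref{fact:scott} then gives $R(\chi_\rho)\ge2$ for all nontrivial $\rho$.
\end{proof}

\subsection{Comparison with a constituent}

A \emph{signature} is a function $\nu\colon Y(\overline K)\to\{1,2,3,4,6,\infty\}$ equal to $1$ at all but finitely many points. We agree that $1/\infty=0$ and that $\infty$ divides no $s$. Given $\nu$, let $M$ be the normal subgroup of $G$ generated by the conjugates of the elements $\sigma_y^{\nu_y}$ with $\nu_y<\infty$, and let
\[
Q(\psi)=\sum_y\E_s\Bigl[\one_{\nu_y\mid s}\bigl(1-\psi(\sigma_y^s)\bigr)\Bigr].
\]
Then
\[
Q(\chi_\rho)=\frac1{\dim\rho}\sum_{\nu_y<\infty}\frac1{\nu_y}\codim\rho^{\sigma_y^{\nu_y}}\ge0.
\]
In particular,
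\begin{equation}\label{eq:Qlower}
Q(\chi_\rho)\ge\frac1{6\dim\rho}\qquad\text{if $M$ acts nontrivially on $\rho$.}
\end{equation}

\begin{prop}\label{prop:key}
Let $\rho$ be an irreducible constituent of $\C[\Omega']$ on which $M$ acts nontrivially. Then
\[
Q(\phi_Z)\le14\,Q(\chi_\rho).
\]
\end{prop}

\begin{proof}
Fix $z\in\Omega'$. By Frobenius reciprocity, there is a unit vector $v$ in $\rho$ fixed by the stabilizer of $z$ in $G$. Set
\[
\psi(\sigma)=\frac1{|G|}\sum_{\alpha\in G}\bigl|\langle\alpha^{-1}\sigma\alpha v,v\rangle\bigr|^2.
\]
Applying \eqref{eq:schur} to $v\otimes\overline v$ shows that $\psi$ is positive. If we identify $\rho\otimes\overline\rho$ with the space of endomorphisms of $\rho$, the invariant component of $v\otimes\overline v$ is $(\dim\rho)^{-1}$ times the identity. Hence $w_1=1/\dim\rho$.

The summand indexed by $\alpha$ equals $1$ whenever $\sigma$ fixes $\alpha z$, so $\psi\ge\phi_Z$. By Cauchy--Schwarz, we also have
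\[
\psi\ge|\chi_\rho|^2\ge2\operatorname{Re}\chi_\rho-1.
\]
In the sum defining $R(\psi)$, use the first bound when $\nu_y\nmid s$ and the second when $\nu_y\mid s$. Together with Lemma \ref{lem:R}, this yields
\[
c-\frac2{\dim\rho}\le R(\psi)\le R(\phi_Z)-Q(\phi_Z)+2Q(\chi_\rho)\le c-Q(\phi_Z)+2Q(\chi_\rho).
\]
Thus $Q(\phi_Z)\le2Q(\chi_\rho)+2/\dim\rho$, and the result follows from \eqref{eq:Qlower}.
\end{proof}

\section{An isoperimetric inequality}\label{sec:iso}

In this section we show that an invariant bipartite graph either expands or is nearly a disjoint union of smaller graphs. The argument is a variant of the method of atoms of Mader \cite{mad} and Watkins \cite{wat}.

For $V\subseteq\Omega\times\Omega'$, write $\dens V=|V|/(|\Omega||\Omega'|)$. Let $U\subseteq\Omega\times\Omega'$ be nonempty and $A$-invariant, and let $u=\dens U$. We view $U$ as the edge set of a graph on $\Omega\sqcup\Omega'$. For a set $S$ of vertices, put
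\[
\lambda(S)=\frac{|S\cap\Omega|}{|\Omega|}+\frac{|S\cap\Omega'|}{|\Omega'|},
\]
and let $\beta(S)$ be the proportion of edges with exactly one endpoint in $S$.

The measure $\lambda$ has total mass $2$. By transitivity, the neighbors of any vertex form a set of measure $u$, and the proportion of edges incident to a vertex equals its measure. We have $\beta(S)=\beta(S^c)$, as well as
\begin{gather}
|\beta(S)-\beta(T)|\le\lambda(S\triangle T),\label{eq:lip}\\
\beta(S\cap T)+\beta(S\cup T)\le\beta(S)+\beta(T).\label{eq:submod}
\end{gather}
The proportion of edges with both endpoints in $S$ is at most $\lambda(S)^2/(4u)$. Hence $\beta(S)\ge\lambda(S)-\lambda(S)^2/(2u)$, and so
\begin{equation}\label{eq:small}
\lambda(S)\le u\quad\Longrightarrow\quad\beta(S)\ge\lambda(S)/2.
\end{equation}

\begin{defn}
We say that $U$ is \emph{expanding} if, for every set $S$ of vertices,
\[
\beta(S)\ge\tfrac1{60}\min\{\lambda(S),\lambda(S^c),u\}.
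\]
\end{defn}

\begin{lem}\label{lem:blocks}
Suppose $U$ is not expanding. Then there is a partition of $\Omega\sqcup\Omega'$ into $t\ge2$ parts, permuted transitively by $A$ and each meeting both $\Omega$ and $\Omega'$, such that the proportion $\ell$ of edges joining different parts satisfies
\[
\ell\le\min\{1/10,\ tu/20\}.
\]
\end{lem}

\begin{proof}
Call $S$ \emph{large} if $\lambda(S)>u$ and $\lambda(S^c)>u$. By \eqref{eq:small}, a set violating the expansion inequality is large. Choose a large set $S$ with $b=\beta(S)$ minimal and, subject to this, with $\lambda(S)$ minimal. Then $b<u/60$. Comparing $S$ with $S^c$ gives $\lambda(S)\le1$.

Let $\alpha\in A$ with $\alpha S\ne S$, and suppose that $\lambda(S\cap\alpha S)>u$. The complement of $S\cup\alpha S$ has measure
\[
2-2\lambda(S)+\lambda(S\cap\alpha S)>u,
\]
so both $S\cap\alpha S$ and $S\cup\alpha S$ are large. By \eqref{eq:submod} and the minimality of $b$, we get $\beta(S\cap\alpha S)=b$, contrary to the minimality of $\lambda(S)$. Hence $\lambda(S\cap\alpha S)\le u$. Now \eqref{eq:submod} and \eqref{eq:small} give
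\begin{equation}\label{eq:overlap}
\lambda(S\cap\alpha S)\le4b<u/15.
\end{equation}

Let $T$ be the set of vertices having more than two thirds of their neighbors in $S$. If $T$ meets $\alpha T$, then $\lambda(S\cap\alpha S)>u/3$. By \eqref{eq:overlap}, this forces $\alpha S=S$ and hence $\alpha T=T$. So distinct translates of $T$ are disjoint.

Counting the edges between $S$ and $S^c$ shows that $\lambda(S\smallsetminus T)\le3b$ and $\lambda(T\smallsetminus S)\le3b/2$. Using \eqref{eq:lip}, we obtain
\[
\beta(T)\le\frac{11b}2<\frac{11u}{120},\qquad\frac{19u}{20}<\lambda(T)<2.
\]
Since $\beta(T)<\lambda(T)$, the set $T$ contains an edge, and so it meets both $\Omega$ and $\Omega'$. Its translates therefore partition the vertices into $t=2/\lambda(T)\ge2$ parts. Finally, $\ell=t\beta(T)/2=\beta(T)/\lambda(T)$, and these two expressions give the two required bounds.
\end{proof}

\section{Components of fiber products}\label{sec:geom}

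We now turn to Theorem \ref{thm:geom}. The irreducible components of $X\times_YZ$ correspond to the $A$-orbits $V\subseteq\Omega\times\Omega'$, and the component corresponding to $V$ has degree $n\dens V$ over $Z$. Let $V_1,\dots,V_r$ be the orbits of density at most $\theta=D/n$. We may assume that $r\ge1$, and we set
\[
U=\bigcup_iV_i,\qquad\theta_i=\dens V_i,\qquad u=\dens U=\frac Nn,\qquad L=\frac u\theta=\frac ND.
\]
Note that $1/n\le\theta\le1/L$.

\subsection{The expanding case}

\begin{prop}\label{prop:expanding}
Suppose $U$ is expanding. Then $f$ factors as $X\to X_0\to Y$, where $X_0\to Y$ is elementary and the number $r_0$ of irreducible components of $X_0\times_YZ$ satisfies
\[
L\le r_0+40320\gamma.
\]
\end{prop}

\begin{proof}
We may assume that $L>40320\gamma$, since otherwise $X_0=Y$ works. The proof has five steps.

\medskip
\noindent{\bf Step 1.} We first show that inertia elements tend to fix either very few or nearly all points of $\Omega$.

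Choose $(x,z)\in U$ uniformly at random. Then $x$ and $z$ are uniformly distributed on $\Omega$ and $\Omega'$. For $\sigma\in G$, let $\psi(\sigma)$ be the probability that $(\sigma x,z)$ lies in the same $A$-orbit as $(x,z)$. This is a class function, since each $V_i$ is invariant under the diagonal action.

Give $\Omega\times\Omega'$ the uniform probability measure, and let $G$ act on functions on this set through the first coordinate alone. Then
\[
\psi(\sigma)=\frac1u\sum_i\langle\sigma\one_{V_i},\one_{V_i}\rangle.
\]
By \eqref{eq:schur}, the function $\psi$ is positive, with weights
\begin{equation}\label{eq:weights}
w_\rho=\frac1u\sum_i\bigl\|(\one_{V_i})_\rho\bigr\|^2.
\end{equation}
The invariant component of $\one_{V_i}$ is the constant $\theta_i$, so $w_1=u^{-1}\sum_i\theta_i^2\le\theta$. Moreover, each $(\one_{V_i})_\rho\in\C[\Omega]_\rho\otimes\C[\Omega']$ is invariant under the diagonal action of $G$. As $\C[\Omega']$ is self-dual, it follows that
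\begin{equation}\label{eq:occurs}
w_\rho>0\quad\Longrightarrow\quad\text{$\rho$ occurs in $\C[\Omega']$.}
\end{equation}

Let $p(\sigma)$ be the probability that $\sigma$ moves both $x$ and $z$. If $\sigma$ fixes one of them, then $(\sigma x,z)$ equals $(x,z)$ or $(\sigma x,\sigma z)$. Therefore
\begin{equation}\label{eq:p}
1-\psi(\sigma)\le p(\sigma).
\end{equation}
On the other hand, the set $\Fix\sigma\subseteq\Omega\sqcup\Omega'$ of fixed vertices satisfies
\[
\beta(\Fix\sigma)=(1-\phi_X(\sigma))+(1-\phi_Z(\sigma))-2p(\sigma).
\]
Summing and applying Lemma \ref{lem:R}, we find
\[
\sum_y\E_s\,\beta(\Fix\sigma_y^s)\le R(\phi_X)+R(\phi_Z)-2R(\psi)\le\frac{2g_X-2}n+4\theta\le4\gamma\theta.
\]
Since $U$ is expanding, this gives
\begin{equation}\label{eq:main}
\sum_y\E_s\min\bigl\{\phi_X(\sigma_y^s),\,1-\phi_X(\sigma_y^s),\,u\bigr\}\le240\gamma\theta.
\end{equation}

\medskip
\noindent{\bf Step 2.} We construct a signature $\nu$ and the curve $X_0$.

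If $a$ and $b$ are divisors of $q$ or $\infty$, let $d(a,b)$ be the proportion of $s\in\Z/q\Z$ divisible by exactly one of them. This is a metric, with $d(a,\infty)=1/a$ and
\begin{equation}\label{eq:metric}
d(a,b)\ge\Bigl|\frac1a-\frac1b\Bigr|,\qquad d(a,b)\ge\frac1{2\min\{a,b\}}\quad\text{if }a\ne b.
\end{equation}
Let $e_y$ be the length of the cycle of $\sigma_y$ through a uniformly chosen point of $\Omega$, and let $e_y'$ be an independent copy of $e_y$. Since $\phi_X(\sigma_y^s)=\Pr(e_y\mid s)$, we have
\[
\E\,d(e_y,e_y')=2\,\E_s\bigl[\phi_X(\sigma_y^s)(1-\phi_X(\sigma_y^s))\bigr].
\]
Choose a value $\nu_y'$ of $e_y'$ for which $\E\,d(e_y,\nu_y')$ is at most this average. For $0\le\phi\le1$ we have $u\phi(1-\phi)\le\min\{\phi,1-\phi,u\}$, so \eqref{eq:main} implies
\[
\sum_y\E\,d(e_y,\nu_y')\le480\gamma/L.
\]
Also, $\sum_y\E(1-1/e_y)=R(\phi_X)$ differs from $c$ by at most $2\gamma/n\le2\gamma/L$. Hence
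\[
\Bigl|\sum_y\Bigl(1-\frac1{\nu_y'}\Bigr)-c\Bigr|\le\eta,\qquad\text{where }\eta=\frac{482\gamma}L<\frac1{80}.
\]

If $c=0$, then every $\nu_y'$ equals $1$. Suppose $c=2$, and list the $\nu_y'$ that exceed $1$. The list has two, three or four entries. Four entries give a sum of at least $13/6$ unless they all equal $2$. For three entries, a sum greater than $2$ is at least $2+1/42$, and a sum less than $2$ is at most $2-1/30$ unless two entries equal $2$. So the list is one of
\[
(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6),\quad(2,2,a),\quad(a,b),
\]
with $1/a\le\eta$ in the fifth case and $1/a+1/b\le\eta$ in the sixth. Replace the entries $a,b$ in these last two cases by $\infty$. For either value of $c$, we obtain a signature $\nu$ with
\begin{equation}\label{eq:signature}
\sum_y\Bigl(1-\frac1{\nu_y}\Bigr)=c,\qquad\sum_y\E\,d(e_y,\nu_y)\le2\eta.
\end{equation}

By \eqref{eq:metric} and \eqref{eq:signature},
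\begin{equation}\label{eq:majority}
\begin{aligned}
\Pr(e_y\ne\nu_y)&\le24\eta<1/2&&\text{if }\nu_y<\infty,\\
\Pr(e_y\le6)&\le12\eta<1/2&&\text{if }\nu_y=\infty.
\end{aligned}
\end{equation}
Thus $\nu_y$ is determined by the ramification indices of $f$ over $y$, and so $\nu$ is invariant under $\Gal(\overline K/K)$. Conjugation by an element of $A$ takes an inertia group over $y$ to one over a Galois conjugate of $y$. It follows that the subgroup $M$ attached to $\nu$ is normal in $A$.

The $A$-set $M\backslash\Omega$ now defines a factorization $X\to X_0\to Y$ over $K$. The geometric Galois closure of $X_0\to Y$ is dominated by $W/M$, whose ramification index over $y$ is at most $\nu_y$. By \eqref{eq:signature} and Riemann--Hurwitz, $W/M$ has genus at most one. Hence $X_0\to Y$ is elementary.

\medskip
\noindent{\bf Step 3.} We show that the generators of $M$ have small support on $\Omega$.

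Suppose $\nu_y<\infty$, and let $\delta=1-\phi_X(\sigma_y^{\nu_y})$. By \eqref{eq:majority}, we have $\delta<1/2$. Assume that $\delta>0$. If $\nu_y\mid s$, then $\delta_s=1-\phi_X(\sigma_y^s)$ is at most $\delta$, and the corresponding term of \eqref{eq:main} is
\[
\min\{\delta_s,u\}\ge\frac{\delta_s}\delta\min\{\delta,u\}.
\]
A point moved by a permutation is moved by at least half of its powers. So the average of $\delta_s$ over the multiples of $\nu_y$ is at least $\delta/2$. As $\nu_y\le6$, we deduce from \eqref{eq:main} that $\min\{\delta,u\}\le2880\gamma\theta$. Since $u=L\theta>2880\gamma\theta$, we conclude that
\begin{equation}\label{eq:support}
1-\phi_X(\sigma_y^s)\le2880\gamma\theta\qquad\text{whenever }\nu_y\mid s.
\end{equation}
This also holds if $\delta=0$.

\medskip
\noindent{\bf Step 4.} Let $w$ be the sum of the weights $w_\rho$ over those $\rho$ on which $M$ acts nontrivially. We claim that
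\begin{equation}\label{eq:w}
w\le40320\gamma/L.
\end{equation}

Conditionally on $z$, the point $x$ is uniformly distributed on a subset of $\Omega$ with $un$ elements. So \eqref{eq:support} gives
\[
p(\sigma_y^s)\le\frac{2880\gamma\theta}u\bigl(1-\phi_Z(\sigma_y^s)\bigr)\qquad\text{whenever }\nu_y\mid s.
\]
By \eqref{eq:p}, it follows that
\[
Q(\psi)\le\frac{2880\gamma}L\,Q(\phi_Z).
\]
We may assume $w>0$. Then $Q(\psi)>0$ by \eqref{eq:Qlower}, and hence $Q(\phi_Z)>0$. Proposition \ref{prop:key} and \eqref{eq:occurs} give
\[
Q(\psi)=\sum_\rho w_\rho Q(\chi_\rho)\ge\frac w{14}\,Q(\phi_Z).
\]
Comparing the two estimates proves \eqref{eq:w}.

\medskip
\noindent{\bf Step 5.} The preimages of the $A$-orbits on $(M\backslash\Omega)\times\Omega'$ partition $\Omega\times\Omega'$ into sets $C_1,\dots,C_{r_0}$. Suppose $V_i\subseteq C_j$, and average $\one_{V_i}$ over $M$ in the first coordinate. The result is an $A$-invariant function on $(M\backslash\Omega)\times\Omega'$, supported on the image of $C_j$, with mean $\theta_i$. It therefore equals $(\theta_i/\dens C_j)\one_{C_j}$.

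Since $M$ is normal in $G$, this averaging is the orthogonal projection onto the isotypic components on which $M$ acts trivially. By \eqref{eq:weights},
\[
1-w=\frac1u\sum_{j=1}^{r_0}\ \sum_{V_i\subseteq C_j}\frac{\theta_i^2}{\dens C_j}\le\frac{r_0\theta}u=\frac{r_0}L.
\]
Combined with \eqref{eq:w}, this gives $L\le r_0+40320\gamma$.
\end{proof}

\subsection{Changing the base:~proof of Theorem \ref{thm:geom}}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
If $N=0$, take $X_0=Y_0=Y$. Otherwise, consider all simultaneous factorizations of $f$ and $h$ through a cover $Y_0\to Y$. For each of them, let $N_0$ be the total degree over $Z$ of the components of $X\times_{Y_0}Z$ of degree at most $D$, and let $u_0=N_0/\deg(X\to Y_0)\le1$. The quantity $N_0(1+u_0)$ takes finitely many values, and we choose a factorization maximizing it. Comparing with $Y_0=Y$ gives $N\le2N_0$.

We claim that, over the base $Y_0$, the graph formed by these components is expanding. If it is not, Lemma \ref{lem:blocks} provides a common equivariant quotient of its two sides, with $t\ge2$ elements. This corresponds to a cover $Y_1\to Y_0$ of degree $t$ through which both $X$ and $Z$ factor. The components of $X\times_{Y_1}Z$ correspond to the orbits of pairs lying in the same part, and their degrees over $Z$ are unchanged. So the quantities attached to $Y_1$ are
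\[
N_1=(1-\ell)N_0,\qquad u_1=(1-\ell)tu_0.
\]
The bounds on $\ell$ now give
\[
\frac{N_1(1+u_1)}{N_0}=1-\ell+(1-\ell)^2tu_0\ge1+\Bigl(\frac{81}{100}-\frac1{20}\Bigr)tu_0>1+u_0,
\]
contradicting maximality.

We may therefore apply Proposition \ref{prop:expanding} over $Y_0$. It yields an elementary cover $X_0\to Y_0$, through which $X\to Y_0$ factors, with
\[
N\le2N_0\le(2r_0+80640\gamma)D.\qedhere
\]
\end{proof}

\section{Fibers over number fields}\label{sec:arith}

In this section $K$ is a number field and $\Gamma=\Gal(\overline K/K)$. For an elliptic curve $E$ over $K$, we write $o(E,k)$ for the number of $\Gamma$-orbits on $E[k]$. We first estimate the fibers of elementary covers, and then prove Theorems \ref{thm:Q} and \ref{thm:K}.

\subsection{Fibers of elementary covers}

\begin{lem}\label{lem:elementary}
Let $f_0\colon X_0\to Y_0$ be an elementary cover of degree $k$ over $K$. Suppose $b\in Y_0(K)$ is not a branch point, and let $m$ be the number of closed points of $f_0^{-1}(b)$.
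\begin{enumerate}
\item[{\rm(a)}] If the geometric Galois closure has genus zero, then $m\le60[K:\Q]\tau(k)$.
\item[{\rm(b)}] If it has genus one, then $m\le36\,o(E,k)$ for some elliptic curve $E$ over $K$.
\end{enumerate}
\end{lem}

\begin{proof}
The point $b$ splits the fundamental group of the complement of the branch locus as $\pi\rtimes\Gamma$, where $\pi$ is the geometric fundamental group. Let $\Phi$ be the geometric fiber over $b$, and let $G_0$ be the image of $\pi$ in the group of permutations of $\Phi$. Then $\Gamma$ normalizes $G_0$, and $m$ is the number of $\Gamma$-orbits on $\Phi$.

Let $\pi$ act on the set $G_0$ by left translation, and let $\Gamma$ act on it by conjugation. This defines a model $W_0$ over $K$ of the geometric Galois closure, on which the identity element is a $K$-point $w_0$. Evaluation at $w_0$, followed by inversion, is a $\Gamma$-equivariant isomorphism from the geometric deck group of $W_0\to Y_0$ to $G_0$.

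We choose a $\Gamma$-stable abelian normal subgroup $T$ of $G_0$ as follows. In case (a) we may assume $k>60$. Then $G_0$ is cyclic or dihedral, and we let $T$ be its largest cyclic subgroup, which has index at most $2$. In case (b) we let $E=(W_0,w_0)$, and take for $T$ the subgroup of translations. It has index at most $6$, and it is a Galois submodule of $E(\overline K)$.

There are at most $[G_0:T]$ orbits of $T$ on $\Phi$, and they have a common size $k'$ dividing $k$. On each orbit $O$, the group $T$ acts through a simply transitive quotient $T_O$. As $T$ is faithful on $\Phi$, it is killed by $k$. The stabilizer $\Gamma_O$ of $O$ has index at most $[G_0:T]$ in $\Gamma$, and it acts on $T_O$. An element of $\Gamma_O$ that fixes a point of $O$ has the same number of fixed points on $O$ as on $T_O$. By Burnside's lemma, we obtain
\[
m\le\sum_O|\Gamma_O\backslash O|\le\sum_O|\Gamma_O\backslash T_O|.
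\]

In case (b), the group $T_O$ is a quotient of $T\subseteq E[k]$. There are at most six summands, and each is at most $6\,o(E,k)$.

In case (a), the group $T$ has two fixed points on $W_0$. The subgroup of $\Gamma_O$ fixing both has index at most $4$ in $\Gamma$. It acts on $T$ by the cyclotomic character, as one sees on the tangent space at a fixed point. Its image in $(\Z/k'\Z)^\times$ has index at most $4[K:\Q]$, and $(\Z/k'\Z)^\times$ has $\tau(k')\le\tau(k)$ orbits on the cyclic group $T_O$. There are at most two summands, so $m\le8[K:\Q]\tau(k)$.
\end{proof}

Over $\Q$, we bound $o(E,k)$ using the following known results.

\begin{fact}\label{fact:galois}
Let $E$ be an elliptic curve over $\Q$. In {\rm(1)--(3)}, assume that $E$ does not have complex multiplication.
\begin{enumerate}
\item {\rm(\cite{ara})} The index of the $p$-adic Galois image in $\GL_2(\Z_p)$ is bounded in terms of $p$ alone.
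\item {\rm(\cite[IV, \S3.4]{ser})} If $p\ge7$ and the mod $p$ representation is surjective, then the Galois image in $\prod_l\GL_2(\Z_l)$ contains the subgroup $\SL_2(\Z_p)$ of the factor at $p$.
\item {\rm(\cite[\S2.3 and \S3]{bg}, based on work of Furio--Lombardo, Le Fourn--Lemos and Smith)} Suppose $p>37$ and the mod $p$ representation is not surjective. Let $F$ be the field generated by a point of order $5$. Then $E$ has good reduction at the primes of $F$ above $p$. If $P$ has order $p^j$ with $j\ge1$, then the ramification indices of $F(P)/F$ above $p$ are at least $(p^{2j}-p^{2j-2})/24$.
\item {\rm(See \cite{bc})} Suppose $E$ has complex multiplication by an order in $F$. Then $E$ has a $\Q$-isogeny of degree at most $3$ to a curve $E'$ with complex multiplication by $\O_F$. The group $\Gal(\overline\Q/F)$ acts on $E'[k]\simeq\O_F/k\O_F$ through a subgroup of index at most $6$ in $(\O_F/k\O_F)^\times$.
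\end{enumerate}
\end{fact}

The next lemma combines these facts along the lines of \cite[\S3]{bg}; see also \cite{bou} for closely related degree bounds.

\begin{lem}\label{lem:torsion}
There is an absolute constant $C_1$ such that $o(E,k)\le C_1\tau(k)^6$ for every elliptic curve $E$ over $\Q$ and every $k\ge1$.
\end{lem}

\begin{proof}
Suppose first that $E$ has complex multiplication. The orbits of $(\O_F/k\O_F)^\times$ on $\O_F/k\O_F$ correspond to the ideals dividing $k$, of which there are at most $\tau(k)^2$. So (4) gives $o(E,k)\le3\,o(E',k)\le18\tau(k)^2$.

Otherwise, write $k=k_1k_2$, where the primes dividing $k_1$ are at most $37$ and those dividing $k_2$ exceed $37$. The subgroup of $\Gamma$ acting trivially on $E[p]$ for all $p\le37$ has bounded index. Its image in $\prod_{p\le37}\GL_2(\Z_p)$ lies in a product of pro-$p$ groups for distinct primes, and so it is the product of its projections. By (1), this image has bounded index. Since $\GL_2(\Z/k_1\Z)$ has $\tau(k_1)$ orbits on $E[k_1]$, we get $o(E,k_1)\ll\tau(k_1)$.

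For each $p\mid k_2$, there is a subgroup of the Galois image which acts trivially on the torsion prime to $p$ and has at most $24$ orbits on the points of each exact order $p^j$. Indeed, if the mod $p$ representation is surjective, we use (2). If not, we use an inertia group of $F$ above $p$, together with (3) and the criterion of N\'eron--Ogg--Shafarevich.

The product of these subgroups acts trivially on $E[k_1]$. It has at most $24^\omega\tau(k_2)$ orbits on $E[k_2]$, where $\omega$ is the number of primes dividing $k_2$. As $2^\omega\le\tau(k_2)$, we conclude that
\[
o(E,k)\le o(E,k_1)\,\tau(k_2)^6\ll\tau(k)^6.\qedhere
\]
\end{proof}

\subsection{Specialization:~proofs of Theorems \ref{thm:Q} and \ref{thm:K}}

We recall the standard reduction to curves of low genus (cf.\ \cite{mul,kn}).

\begin{lem}\label{lem:specialize}
Let $f\colon X\to\P^1$ be a cover over $K$. For all but finitely many $a\in K$, there is a cover $Z\to\P^1$ over $K$, with $g_Z\le1$ and $Z(K)$ infinite, such that the list of degrees of the closed points of $f^{-1}(a)$ equals the list of degrees over $Z$ of the components of $X\times_{\P^1}Z$.
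\end{lem}

\begin{proof}
Let $\mathcal L/K(\P^1)$ be the Galois closure of $K(X)$, and let $\Omega$ be the set of embeddings of $K(X)$ in $\mathcal L$ over $K(\P^1)$. Suppose $a$ is not a branch point, and let $\Delta$ be a decomposition group over $a$. The field $\mathcal L^\Delta$ has a place over $a$ with residue field $K$. So it is the function field of a geometrically irreducible curve $Z_\Delta$ with a $K$-point over $a$. For $Z=Z_\Delta$, both lists in the statement consist of the lengths of the $\Delta$-orbits on $\Omega$.

There are finitely many possibilities for $\Delta$, and those for which $Z_\Delta(K)$ is finite account for finitely many $a$. The remaining curves have genus at most one by Faltings' theorem.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Q} and \ref{thm:K}]
Take $a$ and $Z$ as in Lemma \ref{lem:specialize}, and let $D\ge1$. By Theorem \ref{thm:geom}, the points of $f^{-1}(a)$ of degree at most $D$ have total degree at most
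\[
\bigl(2r_0+10^5\max\{1,g_X\}\bigr)D,
\]
where $r_0$ is attached to an elementary factor $f_0\colon X_0\to Y_0$ of some degree $k\mid n$. Since $r_0\le k\le\el(f)$, this proves Theorem \ref{thm:K}(a).

Statement (a), with any value of $B$, implies (b). Indeed, it shows that at most $2B$ points have degree in $[2^j,2^{j+1})$, for each $0\le j\le\log_2n$. Taking for $D$ the largest degree of a point gives $n\le BD$.

For the remaining statements we improve the bound on $r_0$. As $Z(K)$ is infinite, some $z\in Z(K)$ has an image $b\in Y_0(K)$ that is not a branch point of $f_0$. Every component of $X_0\times_{Y_0}Z$ surjects onto $Z$, and the components are disjoint over $z$. Hence $r_0$ is at most the number of closed points of $f_0^{-1}(b)$.

If $f$ is a polynomial, then $f_0$ has a totally ramified point. A finite group of automorphisms fixing a point on a curve of genus one has order at most $6$. So either $k\le6$ or the Galois closure of $f_0$ has genus zero. By Lemma \ref{lem:elementary}(a), we have $r_0\le60[K:\Q]\tau(n)$ in both cases. This completes the proof of Theorem \ref{thm:K}.

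If $K=\Q$, Lemmas \ref{lem:elementary} and \ref{lem:torsion} give $r_0\ll\tau(k)^6\le\tau(n)^6$. So (a) holds with $B\ll g_X+\tau(n)^6$, and Theorem \ref{thm:Q} follows.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Elementary factors}

Let $f=x^n$. For every $b\in\Q^\times$, the polynomial $x^n-b^n$ has exactly $\tau(n)$ irreducible factors over $\Q$. Since
\[
\limsup_{n\to\infty}\frac{\log\tau(n)\,\log\log n}{\log n}=\log2,
\]
the bound $n^{O(1/\log\log n)}$ is optimal up to the implied constant. Over $\Q(\mu_n)$, both $x^n-b^n$ and $x^n-y^n$ split into linear factors. Thus the linear dependence on $\el(f)$ in Theorem \ref{thm:K}(a), and on $r_0$ in Theorem \ref{thm:geom}, cannot be improved.

\subsection{The logarithmic term}

Let $P=x^2+1$, and let $f=P^{\circ k}$ be its $k$-th iterate, of degree $n=2^k$. Then
\[
f(x)-f(y)=(x-y)\prod_{j=0}^{k-1}\bigl(P^{\circ j}(x)+P^{\circ j}(y)\bigr).
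\]
So $f(x)-f(y)$, and infinitely many rational fibers of $f$, have at least $\log_2(2n)$ factors.

We check that $\el(f)\le4$. Over $\C$, a decomposition of a polynomial is equivalent to a decomposition into polynomials, and the latter is determined up to linear maps by the sequence of degrees \cite{eng}. So every factor of $f$ is geometrically equivalent to some $P^{\circ j}$. This map is totally ramified at $\infty$ and has the $j$ distinct finite branch points $P(0),\dots,P^{\circ j}(0)$. For $j\ge3$ we have $j/2+1-2^{-j}>2$, and so its Galois closure has genus at least two by Riemann--Hurwitz.

\subsection{The hypotheses}

The finite exceptional set in Theorem \ref{thm:Q} is necessary, as the fiber of $x(x-1)\cdots(x-n+1)$ over $0$ has $n$ rational points. In Theorem \ref{thm:geom}, one cannot drop the restriction on the genus of $Z$. A general $f\in\C(x)$ of large degree $n$ has $\el(f)=1$, but its fiber product with its own Galois closure $Z$ has $n$ components of degree one over $Z$.

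\end{document}
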